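\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\def\C{\mathbf C}
\def\D{\mathbb D}
\def\p{\partial}
\def\db{\bar\partial}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\eps{\varepsilon}

\title[Inclusions and measurable polarization tensors]{H\"older stability and finite determination of planar inclusions from measurable generalized polarization tensors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a planar inclusion of conductivity $k$ from the generalized polarization tensors (GPTs) that can be measured, namely the harmonic ones. The inclusion is compared with all measurable conductivities taking values between $1$ and $k$. If its boundary is real analytic and its complement is connected, we prove that the GPTs of order at most $N$ determine it up to an error $e^{-cN}$, with H\"older dependence on the noise. Hence Calder\'on's problem is H\"older stable at every such inclusion, with no regularity assumption on the second conductivity. Smooth polynomial lemniscates, which are dense among all shapes, are determined exactly by finitely many harmonic GPTs and are given by a closed formula. The results hold at every contrast. They rest on a new sharp inequality between GPTs, which at order two characterizes the disk.
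\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a bounded open set in $\mathbf R^2=\C$, fix $k\in(0,1)\cup(1,\infty)$, and put $\gamma_D=1+(k-1)\chi_D$. More generally, let $\gamma$ be a conductivity equal to $1$ outside a compact set. A harmonic background field $H$ produces the potential $u_H$ defined by
\[
\nabla\cdot\gamma\nabla u_H=0\ \text{ in }\C,\qquad u_H-H=O(|z|^{-1})\ \text{ as }|z|\to\infty .
\]
The multipole coefficients of $u_H-H$ are the numbers
\begin{equation}\label{M}
M_\gamma(H,H')=\int(\gamma-1)\nabla u_H\cdot\nabla H',
\end{equation}
where $H'$ runs over harmonic polynomials. Suppose that $\gamma=\gamma_D$ with $D$ Lipschitz, $H=\sum a_\alpha x^\alpha$ and $H'=\sum b_\beta x^\beta$. Then \eqref{M} equals $\sum a_\alpha b_\beta\mathbf M_{\alpha\beta}$, where $\mathbf M_{\alpha\beta}$ are the generalized polarization tensors (GPTs) of $D$ \cite{AKbook}. See \cite{ADKL} for variable conductivities. Only these \emph{harmonic} combinations enter the far field, and only finitely many of them can be extracted from noisy data.

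Ammari, Putinar, Steenkamp and Triki asked what a finite number of GPTs reveals about $D$. They showed that, outside a discrete set of contrasts, the equation of an algebraic boundary spans the kernel of a finite matrix $(\mathbf M_{\alpha\beta})$ \cite{APST1}. They then obtained a H\"older estimate for pairs of smooth algebraic domains of equal degree \cite{APST2}. Their matrix involves non-harmonic monomials, so its entries are not far-field coefficients.

The full family of harmonic GPTs determines $D$ and $k$ \cite{AK03}, and an inversion formula in terms of the infinite matrices is known \cite{CHKL}. Stability for $C^{1,\alpha}$ inclusions is logarithmic \cite{AD}, and this is optimal in classes of finite smoothness \cite{DR,Man}. H\"older and Lipschitz estimates are available when \emph{both} conductivities lie in a finite-dimensional family; see \cite{AV,BF,AAS} and the general principle of \cite{Car}.

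For power moments, which are the limit of the GPTs as $k\to1$, much more is true. A set defined by one polynomial inequality is determined by finitely many moments among all densities $0\le f\le1$, with H\"older stability \cite{LP,Put}. The proof uses the linearity of the moment map.

Our purpose is to establish results of this strength for the nonlinear problem, from measurable data and at every contrast. We compare $\gamma_D$ with an \emph{arbitrary} measurable $\gamma$ having values between $1$ and $k$, and prove the following.
\begin{enumerate}
\item[(i)] The harmonic GPTs of orders one and two satisfy a sharp inequality, with equality only for disks.
\item[(ii)] Every smooth lemniscate $\{|p|<1\}$, with $p$ a complex polynomial, is determined exactly by finitely many harmonic GPTs.
\item[(iii)] If $\p D$ is real analytic and $\C\setminus\overline D$ is connected, then
\[
\|\gamma-\gamma_D\|_{L^1}\le C(\delta_N^{\,\alpha}+e^{-cN}),
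\]
where $\delta_N$ is the error in the harmonic GPTs of order at most $N$. The Dirichlet-to-Neumann maps satisfy $\|\gamma-\gamma_D\|_{L^1}\le C\|\Lambda_\gamma-\Lambda_{\gamma_D}\|^\alpha$.
\end{enumerate}
Statement (iii) covers all smooth algebraic domains with connected complement. We know of no earlier estimate of this type in which the second conductivity is subject only to pointwise bounds. It fails if ``analytic'' is replaced by ``$C^\infty$''.

The main idea is to run the extremal argument of the moment problem in coordinates given by the unknown potential itself. The square of that potential serves as a trial function for the next multipole. We also use several known tools: the Beltrami form of the conductivity equation \cite{AP}, the sign of the Jacobian of $\sigma$-harmonic maps \cite{AN}, monotonicity and localized potentials \cite{KSS,Geb}, quantitative Runge approximation in the spirit of \cite{RS}, and the explicit fields of lemniscates, which underlie \cite{EKS,JK}. The isoperimetric inequalities in \cite{KM} are of a different kind, since they relate the first-order tensor to the area of $D$.

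Section 2 describes the conductivities, the domains and the data. Section 3 contains the main results, Theorems \ref{disk}, \ref{lemn} and \ref{stab}, and their proofs. Section 4 gives the reconstruction formula and examples showing the limits of the estimates.

\section{Admissible conductivities and domains}

We write $\D_r=\{|z|<r\}$ and $\D=\D_1$, and we fix $R>0$. Integrals without a domain are taken over $\C$ with respect to area.

\begin{definition}
The class $\A$ consists of all measurable $\gamma$ with $\min(1,k)\le\gamma\le\max(1,k)$ and $\gamma=1$ outside $\D_R$.
\end{definition}

\begin{definition}
An \emph{analytic inclusion} is a finite union $D$ of Jordan domains with real analytic boundaries and disjoint closures, such that $\overline D\subset\D_R$. It is a \emph{smooth lemniscate of degree $d$} if $D=\{|p|<1\}$, where $p$ is a complex polynomial of degree $d$ with $p'\ne0$ on $\{|p|=1\}$.
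\end{definition}

By Hilbert's lemniscate theorem \cite{Ran}, smooth lemniscates approximate every measurable subset of $\D_R$ in measure.

Definition \eqref{M} makes sense for complex-valued $H,H'$ harmonic near $K=\operatorname{supp}(\gamma-1)$. In that case $u_H=H+w_H$, where $w_H$ is the decaying solution of $\nabla\cdot\gamma\nabla w_H=-\nabla\cdot((\gamma-1)\nabla H)$. The form $M_\gamma$ is symmetric and bilinear. The weak formulation gives the standard relations
\begin{gather}
|M_\gamma(H,H')|\le C\|\nabla H\|_{L^2(K)}\|\nabla H'\|_{L^2(K)},\label{bound}\\
M_\gamma(H,H)\ge\int(1-\gamma^{-1})|\nabla H|^2\qquad(H\text{ real}),\label{mono}\\
(M_\gamma-M_{\gamma'})(H,H')=\int(\gamma-\gamma')\nabla u^\gamma_H\cdot\nabla u^{\gamma'}_{H'},\label{diff}\\
w_H(z)=M_\gamma(H,\Gamma_z)\quad(z\notin K),\qquad\Gamma_z(\zeta)=\tfrac1{2\pi}\log|z-\zeta|.\label{far}
\end{gather}

For holomorphic polynomials $P,Q$ put
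\[
A(P,Q)=\frac1{4\pi}M_\gamma(P,\overline Q),\qquad B(P,Q)=-\frac1{4\pi}M_\gamma(P,Q).
\]
The form $A$ is Hermitian. By \eqref{mono} it is positive definite modulo constants if $\gamma\ge1$ and $\gamma\not\equiv1$. The \emph{harmonic GPTs of order at most $N$} are $A_{jl}=A(z^j,z^l)$ and $B_{jl}=B(z^j,z^l)$ for $1\le j,l\le N$. For $N\le\infty$ we measure errors by
\[
\delta_N(\gamma,\gamma')=\sup_{1\le j,l\le N}(2R)^{-j-l}\big(|A_{jl}-A'_{jl}|+|B_{jl}-B'_{jl}|\big).
\]
By \eqref{bound}, $|A_{jl}|+|B_{jl}|\le C\sqrt{jl}\,R^{j+l}$. Hence $\delta_\infty\le C$ and
\begin{equation}\label{tail}
\delta_\infty\le\delta_N+C(2/3)^N .
\end{equation}
For harmonic polynomials $H,H'$, Cauchy's estimates give
\begin{equation}\label{cauchy}
|(M_\gamma-M_{\gamma'})(H,H')|\le C\delta_\infty\|H\|_{L^\infty(\D_{3R})}\|H'\|_{L^\infty(\D_{3R})}.
\end{equation}
By Meyers' theorem \cite{Mey}, $\|\nabla w_H\|_{L^q}\le C\|\nabla H\|_{L^q(K)}$ for some $q=q(k)>2$. So \eqref{diff} yields
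\begin{equation}\label{cont}
\delta_\infty(\gamma,\gamma')\le C\|\gamma-\gamma'\|_{L^1}^{1-2/q}.
\end{equation}

We now pass to complex potentials. Set
\[
m=\frac{\gamma-1}{\gamma+1},\qquad\mu=\frac{k-1}{k+1},\qquad m_D=\mu\chi_D .
\]
Let $Tf(z)=\frac1\pi\int\frac{f(\zeta)}{z-\zeta}$ be the Cauchy transform and $S=\p T$ the Beurling transform. Recall that $S$ is an isometry of $L^2$, is bounded on $L^s$ for $1<s<\infty$, and satisfies $\int fSg=\int gSf$ \cite{AIM}. Decreasing $q>2$, we may assume $|\mu|\,\|S\|_{L^q}<1$. For each polynomial $P$, a Neumann series in $L^q(\D_R)$ gives a unique solution of
\begin{equation}\label{belt}
\db F_P=m\,\overline{\p G_P},\qquad\db G_P=m\,\overline{\p F_P},\qquad F_P-P=O(z^{-1}),\quad G_P=O(z^{-1}).
\end{equation}
The functions $u=F_P-\overline{G_P}$ and $v=F_P+\overline{G_P}$ satisfy $\p v=\gamma\p u$ and $\db v=-\gamma\db u$. Hence $u=u_P$, and $F_P,G_P$ are smooth when $m$ is. Since $\p u=(1-m)\p F_P$ and $\db u=-(1-m)\overline{\p G_P}$, we get
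\begin{equation}\label{AB}
A(P,Q)=\frac1\pi\int m\,\p F_P\,\overline{Q'},\qquad B(P,Q)=\frac1\pi\int m\,\overline{\p G_P}\,Q'.
\end{equation}
Expanding the Cauchy kernel, we obtain for $|z|>R$
\begin{equation}\label{laurent}
F_P=P+\sum_{n\ge1}\frac{B(P,z^n)}{nz^n},\qquad G_P=\sum_{n\ge1}\frac{\overline{A(P,z^n)}}{nz^n}.
\end{equation}
Replacing $\gamma$ by $1/\gamma$ changes $(m,F_P,G_P,A,B)$ into $(-m,F_P,-G_P,-A,B)$. \emph{In all proofs we therefore assume $k>1$, so that $0\le m\le\mu<1$.}

For a lemniscate $D=\{|p|<1\}$ of degree $d$ and $j\ge1$, system \eqref{belt} with $m=m_D$ is solved by
\begin{equation}\label{expl}
F_{p^j}=p^j,\qquad G_{p^j}=g(p^j),\qquad g(w)=\begin{cases}\mu\bar w,&|w|\le1,\\ \mu/w,&|w|\ge1.\end{cases}
\end{equation}
Since $p$ maps $D$ onto $\D$ with multiplicity $d$, the GPTs of $D$ satisfy
\begin{equation}\label{lemGPT}
B(p,\cdot)=0,\qquad A(p,p)=\mu d,\qquad A(p^2,p)=0,\qquad A(p^2,p^2)=2\mu d .
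\end{equation}

\section{Uniqueness and stability estimates}

\subsection{Uniqueness}
The first result shows that the GPTs of order two identify a disk within the whole class $\A$.

\begin{theorem}\label{disk}
Let $\gamma\in\A$, $\gamma\not\equiv1$. Then
\[
|\mu|\big(A_{11}A_{22}-|A_{12}|^2\big)\ge2|A_{11}|^3 .
\]
Equality holds if and only if $\gamma=\gamma_D$ almost everywhere for some disk $D$.
\end{theorem}

\begin{theorem}\label{lemn}
Let $D=\{|p|<1\}$ be a smooth lemniscate of degree $d$. There is $N=N(p,k,R)$ such that, for all $0<\alpha<1/2$ and all $\gamma\in\A$,
\[
\int|\gamma-\gamma_D|\,|p'|^2\le C\,\delta_N(\gamma,\gamma_D)^\alpha,\qquad C=C(p,k,R,\alpha).
\]
In particular, $\gamma_D$ is the only element of $\A$ with its harmonic GPTs of order at most $N$. One can take $N=2d$ if $d=1$, or if $\gamma$ is restricted to a suitable $L^1$-neighborhood of $\gamma_D$.
\end{theorem}

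\subsection{Stability estimates}

\begin{theorem}\label{stab}
Let $D$ be an analytic inclusion. There are $C,c,\alpha>0$, depending only on $D,k,R$, such that for all $\gamma\in\A$ and all $1\le N\le\infty$,
\[
\|\gamma-\gamma_D\|_{L^1}\le C\big(\delta_N(\gamma,\gamma_D)^\alpha+e^{-cN}\big).
\]
\end{theorem}

\begin{corollary}\label{DN}
Let $\Omega$ be a bounded Lipschitz domain and $D\Subset\Omega$ an analytic inclusion. There are $C,\alpha>0$ such that every measurable $\gamma$ on $\Omega$ with values between $1$ and $k$ satisfies
\[
\|\gamma-\gamma_D\|_{L^1(\Omega)}\le C\|\Lambda_\gamma-\Lambda_{\gamma_D}\|^\alpha_{H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)} .
\]
\end{corollary}

\begin{proof}
Take $R$ with $\Omega\subset\D_R$ and extend $\gamma$ by $1$. The right-hand side of \eqref{diff} is $\langle(\Lambda_\gamma-\Lambda_{\gamma_D})u_H^\gamma,u_{H'}^{\gamma_D}\rangle$. Also $\|u_{z^j}\|_{H^1(\Omega)}\le CjR^j$. Hence $\delta_\infty\le C\|\Lambda_\gamma-\Lambda_{\gamma_D}\|$, and Theorem \ref{stab} applies.
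\end{proof}

The proofs of the three theorems have two steps. We first establish an extremal inequality for lemniscates. We then transfer its simplest case, the disk, to analytic inclusions by polynomial approximation and conformal mapping.

\subsection{The extremal inequality}
Fix a smooth lemniscate $D=\{|p|<1\}$ of degree $d$. For $\gamma\in\A$ let $(F,G)=(F_p,G_p)$, and let $P_2$ be the polynomial part of $F^2$ at infinity. Define
\[
\Delta(\gamma)=\tfrac14A(P_2,P_2)-A(p,p)+\tfrac12\mu d .
\]
By \eqref{laurent}, $\Delta$ is a polynomial in the real and imaginary parts of the GPTs of order at most $2d$. By \eqref{lemGPT} it vanishes at $\gamma_D$. The GPTs are bounded on $\A$, so
\begin{equation}\label{deficit}
|\Delta(\gamma)|\le C\delta_{2d}(\gamma,\gamma_D).
\end{equation}

\begin{proposition}\label{key}
There is $\eps_0>0$ with the following property. If $\gamma\in\A$ and either $d=1$ or $\|m-m_D\|_{L^1}<\eps_0$, then $\Delta(\gamma)\ge0$ and
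\[
\int|m-m_D|\,|p'|^2\le C_\alpha\,\Delta(\gamma)^\alpha\qquad\text{for all }0<\alpha<1/2 .
\]
\end{proposition}

By \eqref{cont}, it suffices to prove this for $m\in C_c^\infty(\D_R)$. Below, constants depend only on $p,k,R$. They are independent of the derivatives of $m$, and of $\eps_0$ once $\eps_0$ is small. Subtracting the two systems \eqref{belt}, and using that $T:L^q(\D_R)\to L^\infty$ is bounded, we get
\begin{equation}\label{sup}
\|F-p\|_{L^\infty}+\|G-g(p)\|_{L^\infty}\le C\|m-m_D\|_{L^1}^{1/q}.
\end{equation}

Write $X=\p F$ and $Y=\p G$, and let $J=|X|^2-m^2|Y|^2$ be the Jacobian of $F$. Put
\[
\varrho=m(|X|^2-|Y|^2),\qquad
\omega=\mu J-\varrho=(\mu-m)|X|^2+m(1-\mu m)|Y|^2\ge0 .
\]
The map $F$ is smooth and proper of degree $d$. Hence
\begin{equation}\label{degree}
\int\psi(F)\,J=d\int\psi
\end{equation}
for bounded Borel functions $\psi$ of compact support. Finally, let $E=\{|F|<1\}$, $\sigma=\big||F|^2-1\big|$, $\varrho_+=\max(\varrho,0)$, and
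\[
\E=\int_E\sigma\omega+\int_{E^c}\sigma\varrho,\qquad
\E_+=\int_E\sigma\omega+\int_{E^c}\sigma\varrho_+,\qquad\eps=\E_+^{1/2}.
\]
By \eqref{sup}, $E$ lies in a fixed disk and $F$ is uniformly bounded there and on $\D_R$. So $\eps\le C$.

The proof of Proposition \ref{key} uses five lemmas. The first contains the main idea.

\begin{lemma}\label{square}
We have $\E\le\pi\Delta(\gamma)$.
\end{lemma}

\begin{proof}
Let $P$ be a polynomial. Let $f$ be smooth, holomorphic near infinity, and such that $f-P=O(z^{-1})$. Then $\p f=P'+S\db f$, while $\p G_P=S(m\overline{\p F_P})$. The symmetry of $S$ and \eqref{AB} give
\begin{equation}\label{null}
\int\big(m\,\overline{\p F_P}\,\p f-\p G_P\,\db f\big)=\pi A(P,P).
\end{equation}
With $P=p$ and $f=F$ this reads $\int\varrho=\pi A(p,p)$.

Now take $P=P_2$, and write $X_2=\p F_{P_2}$ and $Y_2=\p G_{P_2}$. Both $f=F_{P_2}$ and $f=F^2$ are allowed in \eqref{null}. Hence
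\begin{equation}\label{two}
\int m(|X_2|^2-|Y_2|^2)=\int m\big(2FX\,\overline{X_2}-2F\,\overline Y\,Y_2\big)=\pi A(P_2,P_2).
\end{equation}
The function $e=F_{P_2}-F^2$ is $O(z^{-1})$. It satisfies $\p e=X_2-2FX$ and $\db e=m\xi$, where $\xi=\overline{Y_2}-2F\overline Y$. Expanding the squares and using \eqref{two}, we find
\[
\int m\big(|\p e|^2-|\xi|^2\big)=4\int|F|^2\varrho-\pi A(P_2,P_2).
\]
The left-hand side is nonpositive, because $\int m|\p e|^2\le\int|\p e|^2=\int|\db e|^2\le\int m|\xi|^2$. Therefore
\[
\int(|F|^2-1)\varrho\le\pi\big(\tfrac14A(P_2,P_2)-A(p,p)\big).
\]
On $E$ write $\varrho=\mu J-\omega$. By \eqref{degree}, $\int_E\sigma J=\pi d/2$. So the last left-hand side equals $\E-\pi\mu d/2$.
\end{proof}

The next lemma controls the sign of $\varrho$. For $d=1$ it is a case of the theorem of Alessandrini and Nesi \cite{AN}.

\begin{lemma}\label{sign}
If $d=1$, then $\varrho\ge0$ everywhere. If $d\ge2$, let $Z_r$ be the union of the open disks of small radius $r$ centered at the zeros of $p'$. If $\eps_0$ is small enough in terms of $r$, then $\varrho\ge0$ outside $Z_r$.
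\end{lemma}

\begin{proof}
For $|a|=1$, the function $f=aF+\bar aG$ solves $\db f=m\overline{\p f}$. Fix $z_1$, and put $f_1=f-f(z_1)$ and $\psi=f_1-m\overline{f_1}$. Then
\[
(1-\mu)|f_1|\le|\psi|\le2|f_1|,\qquad\db\psi=-(\db m)\overline{f_1}.
\]
So $\db\psi=b\psi$ with $b$ bounded and compactly supported, and $\psi e^{-Tb}$ is entire. Suppose that $f_1$ has winding number one on some circle centered at $z_1$. Then so has $\psi$, and $z_1$ is a simple zero of the entire function. Thus $|f_1(z)|$ is comparable to $|z-z_1|$ near $z_1$. This forces $\p f(z_1)=aX(z_1)+\bar aY(z_1)\neq0$.

If $d=1$, any large circle has this property. Let $d\ge2$. Outside $Z_r$, $|p'|$ is bounded below and the ratios $p^{(j)}/p'$ are bounded. Hence there are $s,c>0$ such that, for each $z_1\notin Z_r$, the function $p-p(z_1)$ has winding number one and modulus at least $c$ on $|z-z_1|=s$. Since $g$ is $\mu$-Lipschitz, \eqref{sup} gives
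\[
|f_1-a(p-p(z_1))|\le\mu|p-p(z_1)|+C\eps_0^{1/q}<|p-p(z_1)|
\]
on this circle, for small $\eps_0$. So $f_1$ has winding number one there.

Since $a$ is arbitrary, $|X|\neq|Y|$ on the connected set $\C\setminus Z_r$, which is $\C$ if $d=1$. Near infinity $|Y|<|X|$, so this inequality holds throughout that set.
\end{proof}

Choose $r_0$ so that the closed disks of radius $2r_0$ about the zeros of $p'$ are disjoint and do not meet $\p D$. Split $Z_{r_0}=U\cup U_0$, where $U$ lies outside $D$ and $U_0$ inside. Let $U'$ be the union of the disks of $U$ with their radii doubled. All these sets are empty if $d=1$. By \eqref{sup} and Lemma \ref{sign}, there is $t_0\in(0,1)$ such that, for small $\eps_0$,
\begin{equation}\label{geom}
U_0\subset E,\qquad U'\subset E^c,\qquad\sigma\ge t_0\text{ on }U_0\cup U',\qquad\varrho\ge0\text{ on }\{\sigma<t_0\}.
\end{equation}

We compare $(F,G)$ with the model \eqref{expl} through the function $h=G-g(F)$. It is Lipschitz and $O(z^{-1})$, and $\db h$ is supported in a fixed disk. Thus $h=T\db h$. On $E$ we have
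\begin{equation}\label{hin}
\db h=(m-\mu)\overline X,\qquad\p h=(1-\mu m)Y,\qquad|\db h|^2\le\omega .
\end{equation}
On $E^c$ put $\tau=\mu/F^2$ and $\beta=X+\bar\tau Y$. There $|\tau|\le\mu$, and almost everywhere
\begin{equation}\label{hout}
\db h=m\bar\beta,\qquad\p h=Y+\tau X,\qquad m|\beta|^2-m|\p h|^2=(1-|\tau|^2)\varrho .
\end{equation}
In particular, on $E^c$,
\begin{equation}\label{hout2}
|\db h|^2\le\varrho_++m^2|\p h|^2,\qquad|X|+|Y|\le C(|\beta|+|\p h|).
\end{equation}

\begin{lemma}\label{energy}
Let $\vartheta=|m-\mu\chi_E|$. Then
\[
\int|\nabla h|^2+\int\vartheta\big(|X|^2+|p'|^2\big)+\int m|Y|^2\le C\eps .
\]
\end{lemma}

\begin{proof}
Let $0<t\le t_0$. On $\{\sigma<t\}$, both $\omega$ and $\varrho$ are nonnegative and their sum is $\mu J$. By \eqref{degree}, $\int_{\{\sigma<t\}}J=2\pi dt$. Therefore
\[
\int_E\omega+\int_{E^c}\varrho_+\le Ct+\eps^2/t .
\]
Optimizing in $t$ and using $\eps\le C$, we see that the left-hand side is at most $C\eps$. Now \eqref{hin} and \eqref{hout2} give
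\[
\int|\p h|^2=\int|\db h|^2\le C\eps+\mu^2\int|\p h|^2 ,
\]
which bounds $\nabla h$. The quantity $\vartheta|X|^2+m|Y|^2$ is at most $C\omega$ on $E$. By \eqref{hout} and \eqref{hout2}, it is at most $C(\varrho_++|\p h|^2)$ on $E^c$. Finally, $X-p'=S(m\overline Y)$, so $\int|X-p'|^2\le\int m|Y|^2\le C\eps$.
\end{proof}

\begin{lemma}\label{L1}
For small $\eps_0$, we have $\|\db h\|_{L^1}+\|\nabla h\|_{L^2(U)}\le C\eps$.
\end{lemma}

\begin{proof}
By \eqref{hin} and \eqref{hout}, $|\db h|\le\vartheta(1+|X|^2)+m|Y|^2$. Outside $U\cup U_0$ we have $1\le C|p'|^2$, so Lemma \ref{energy} bounds the integral of $|\db h|$ there by $C\eps$. By \eqref{geom},
\[
\int_{U_0}\omega+\int_{U'}\varrho_+\le C\eps^2 .
\]
On $U_0$ we use $|\db h|\le\omega^{1/2}$. On $U$ we use $|\db h|\le\varrho_+^{1/2}+m|\p h|$ and $\int_Um^2\le\eps_0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{a1}
\|\db h\|_{L^1}\le C\eps+\eps_0^{1/2}\|\p h\|_{L^2(U)}.
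\end{equation}
Take $\zeta\in C_c^\infty(U')$ with $0\le\zeta\le1$, $\zeta=1$ on $U$, and $|\nabla\zeta|^2\le C\zeta$. By \eqref{hout2},
\[
\|\p(\zeta h)\|_{L^2}=\|\db(\zeta h)\|_{L^2}\le\mu\|\p(\zeta h)\|_{L^2}+C\eps+C\|h\nabla\zeta\|_{L^2}.
\]
The H\"older and Sobolev inequalities, together with $h=T\db h$, yield
\[
\|h\nabla\zeta\|_{L^2}^2\le C\|h\|_{L^{3/2}(U')}\|\zeta h\|_{L^3}\le C\|\db h\|_{L^1}\|\p(\zeta h)\|_{L^2}.
\]
Hence $\|\nabla h\|_{L^2(U)}\le C\eps+C\|\db h\|_{L^1}$. Combining this with \eqref{a1} proves the lemma.
\end{proof}

\begin{lemma}\label{absorb}
For small $\eps_0$, we have $\E\ge c\,\E_+$.
\end{lemma}

\begin{proof}
If $U$ is empty, then $\E=\E_+$ by Lemma \ref{sign} and \eqref{geom}. Otherwise put $J_h=|\p h|^2-|\db h|^2$. By \eqref{hout}, on $E^c$ we have
\begin{equation}\label{pos}
(1-|\tau|^2)\varrho+\mu J_h=m(1-\mu m)|\beta|^2+(\mu-m)|\p h|^2\ge(1-\mu^2)^2\varrho_+ .
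\end{equation}
Also $|\varrho|\le\varrho_++C|\p h|^2$ there. So Lemma \ref{L1} gives $\int_U|\varrho|\le C\eps^2$.

Let $L$ be a large integer. Take $\eps_0$ so small that $\|F-p\|_{L^\infty}\le1/L$ and $\varrho\ge0$ outside $Z_r$ for $r=2^{-2L}r_0$. Let $z_i$ be the center of a disk of $U$. By Lemma \ref{L1}, one of the $L$ radii $r_i=2^{-j}r_0$, $L<j\le2L$, satisfies
\[
\int_{r_i<|z-z_i|<2r_i}|\nabla h|^2\le C\eps^2/L .
\]
Let $0\le\eta_i\le1$ be equal to $1$ on $|z-z_i|\le r_i$ and supported in $|z-z_i|<2r_i$, with $|\nabla\eta_i|\le C/r_i$. Since $J_h$ is a Jacobian, integration by parts and Poincar\'e's inequality on the annulus give $|\int\eta_iJ_h|\le C\eps^2/L$.

On the support of $\eta_i$ we have $F=p(z_i)+O(1/L)$. Hence $\sigma/(1-|\tau|^2)=b_i+O(1/L)$ there, where $b_i>0$ depends only on $p(z_i)$ and $\mu$. With \eqref{pos} this gives
\[
\int\eta_i\sigma\varrho\ge b_i\int\eta_i(1-|\tau|^2)\varrho-\frac{C\eps^2}L\ge c\int\eta_i\sigma\varrho_+-\frac{C\eps^2}L .
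\]
At points of $E^c$ where $\sum_i\eta_i<1$ we have $\varrho\ge0$. Therefore $\E\ge(c-C/L)\E_+$, with $c$ and $C$ independent of $L$. We fix $L$ large, and then $\eps_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Lemmas \ref{square} and \ref{absorb} give $0\le\eps^2\le C\Delta(\gamma)$. It remains to compare $E$ with $D$.

Let $1<s<2$. We have $\|\db h\|_{L^1}\le C\eps$ and $\|\db h\|_{L^2}\le C\eps^{1/2}$. Interpolation and the boundedness of $S$ give $\|\nabla h\|_{L^s}\le C_s\eps^{1/s}$. Put $\phi=F-p=T(m\overline Y)$. By \eqref{hin}--\eqref{hout2}, $m|Y|\le C|\nabla h|$ almost everywhere. Hence
\[
\|\phi\|_{W^{1,1}(\D_R)}\le C_s\eps^{1/s}.
\]
On the symmetric difference $E\triangle D$ we have $\big||p|-1\big|\le|\phi|$. A fixed thin collar of $\p D$ in $\D_R$ is foliated by arcs on which $\arg p$ is constant and $|p|$ is a regular parameter. On each arc, the length of the part lying in $E\triangle D$ is at most $C\sup|\phi|$. This is at most $C$ times the integral of $|\phi|+|\nabla\phi|$ along the arc. Outside the collar we have $|\phi|\ge c$ on $E\triangle D$. Thus
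\[
|(E\triangle D)\cap\D_R|\le C\|\phi\|_{W^{1,1}(\D_R)}.
\]
Since $|m-m_D|\le\vartheta+\chi_{E\triangle D}$, Lemma \ref{energy} now gives
\[
\int|m-m_D|\,|p'|^2\le C_s\eps^{1/s}\le C_s\Delta(\gamma)^{1/(2s)} .
\]
This covers $1/4<\alpha<1/2$. Smaller exponents follow because $\Delta$ is bounded on $\A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disk}]
Take $p=(z-z_0)/r$ with $z_0=A_{21}/(2A_{11})$ and $r^2=A_{11}/\mu$. Enlarge $R$ if necessary. Then $P_2-p^2$ is constant, and
\[
A(p,p)=\mu,\qquad A(p^2,p^2)=r^{-4}\big(A_{22}-|A_{12}|^2/A_{11}\big).
\]
Hence
\[
\Delta(\gamma)=\frac{\mu}{4A_{11}^3}\Big(\mu\big(A_{11}A_{22}-|A_{12}|^2\big)-2A_{11}^3\Big).
\]
Proposition \ref{key} gives the inequality, and shows that equality forces $\gamma=\gamma_D$ with $D=\{|z-z_0|<r\}$. Conversely, disks give equality by \eqref{lemGPT}.
\end{proof}

\subsection{From the disk to analytic inclusions}
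The second step relies on the following form of a classical theorem.

\begin{lemma}\label{walsh}
Let $K$ be a finite union of disjoint closed Jordan domains, and let $V\supset K$ be open. There are $C,\kappa>0$ with the following property. For every harmonic $H$ on $V$ with $|\nabla H|\le1$ and every $0<t<1$, there is a harmonic polynomial $H_t$, real if $H$ is real, such that
\[
|\nabla(H-H_t)|\le t\ \text{ on }K,\qquad|H_t|\le Ct^{-\kappa}\ \text{ on }\D_{3R}.
\]
\end{lemma}

\begin{proof}
We may assume that $H$ is real, so that $\p H$ is holomorphic and bounded by $1$. The complement of $K$ is connected. The Bernstein--Walsh theorem \cite{Ran,Wal} gives polynomials $Q_n$ of degree at most $n$ with $|\p H-Q_n|\le Cb^n$ on $K$, where $C$ and $b<1$ depend only on $K$ and $V$. Bernstein's lemma gives $|Q_n|\le C_1^{n+1}$ on $\D_{3R}$. Take $H_t=2\operatorname{Re}\int_0^zQ_n$, with $n$ of order $1+\log(1/t)$.
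\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
By \eqref{tail}, it suffices to treat $N=\infty$. Put $\delta=\delta_\infty(\gamma,\gamma_D)$. We call a quantity \emph{small} if it is at most $C\delta^\alpha$, for some $C,\alpha>0$ depending only on $D,k,R$.

Let $\Psi_j$ map $\D$ conformally onto the component $D_j$ of $D$. By analyticity there is $\rho>1$ such that the $\Psi_j$ are univalent on $\D_{\rho^5}$, with disjoint images contained in $\D_R$. Put $V_s=\bigcup_j\Psi_j(\D_{\rho^s})$ for $1\le s\le5$.

\emph{Step 1: $\int_{\C\setminus V_1}(\gamma-1)$ is small.}
Cover $\overline\D_R\setminus V_1$ by finitely many closed disks $K_0$ that do not meet $\overline D$. Apply Lemma \ref{walsh} to $K=\overline D\cup K_0$, with $H=0$ near $\overline D$ and $H=\operatorname{Re}z$ near $K_0$. For $t\le1/2$, inequalities \eqref{mono}, \eqref{cauchy} and \eqref{bound} give
\[
\frac1{4k}\int_{K_0}(\gamma-1)\le M_\gamma(H_t,H_t)\le M_{\gamma_D}(H_t,H_t)+C\delta t^{-2\kappa}\le Ct^2+C\delta t^{-2\kappa}.
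\]
Optimizing in $t$ proves the claim.

\emph{Step 2: extension of the data.}
Let $\tilde\gamma=\gamma$ on $V_1$ and $\tilde\gamma=1$ elsewhere. By Step 1 and \eqref{cont}, $\tilde\delta=\delta_\infty(\tilde\gamma,\gamma_D)$ is small. Let $H,H'$ be harmonic on $V_2$, with gradients bounded by $1$. Approximate them on $\overline{V_1}$ by Lemma \ref{walsh}. Then \eqref{bound} and \eqref{cauchy} yield
\begin{equation}\label{ext}
|(M_{\tilde\gamma}-M_{\gamma_D})(H,H')|\le C\inf_{0<t<1}\big(t+\tilde\delta\,t^{-2\kappa}\big),
\end{equation}
and the right-hand side is small.

\emph{Step 3: transfer to the disk.}
Fix $j$. Let $\hat\gamma=\gamma\circ\Psi_j$ on $\D_\rho$ and $\hat\gamma=1$ elsewhere. We claim that $\delta_2(\hat\gamma,\gamma_\D)$ is small, with $\rho$ in place of $R$.

Let $P\in\{w,w^2\}$, and let $\hat u$ be the potential of $\gamma_\D$ with background field $P$. Define $u=\hat u\circ\Psi_j^{-1}$ on $\Psi_j(\D_{\rho^5})$ and $u=0$ on the rest of $V_5$. By conformal invariance, $\nabla\cdot\gamma_D\nabla u=0$ in $V_5$. Hence
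\[
H(z)=u(z)-\int(\gamma_D-1)\nabla u\cdot\nabla\Gamma_z
\]
is harmonic in $V_5$, and $u=u_H^{\gamma_D}$. The function $H$ does not depend on $\gamma$.

Put $v=u_H^{\tilde\gamma}-u$. By \eqref{far},
\[
v(z)=(M_{\tilde\gamma}-M_{\gamma_D})(H,\Gamma_z)\qquad(z\in V_5\setminus V_3).
\]
By \eqref{ext}, $v$ is uniformly small on this set. It is harmonic there, so $\nabla v$ is small on $\p V_4$.

Let $\hat v=v\circ\Psi_j$. Let $W$ be the potential of $\hat\gamma$ with a background field $Q\in\{w,w^2,\bar w,\bar w^2\}$. Both $\hat u+\hat v$ and $W$ solve the $\hat\gamma$-equation in $\D_{\rho^5}$. Formula \eqref{diff} and Green's identity on $\D_{\rho^4}$ give
\[
(M_{\hat\gamma}-M_{\gamma_\D})(Q,P)=\int_{|w|=\rho^4}(\hat u\,\p_nW-W\p_n\hat u)\,ds=-\int_{|w|=\rho^4}(\hat v\,\p_nW-W\p_n\hat v)\,ds .
\]
Since $W$ and $\nabla W$ are uniformly bounded on this circle, the claim follows.

Now apply \eqref{deficit} and Proposition \ref{key} with $p(w)=w$. No closeness assumption is needed for $d=1$. We find that $\|\hat\gamma-\gamma_\D\|_{L^1}$ is small. Summing over $j$ shows that $\|\gamma-\gamma_D\|_{L^1(V_1)}$ is small. Together with Step 1, this proves the theorem.
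\end{proof}

\begin{proof}[Proof of Theorem \ref{lemn}]
The assertions with $N=2d$ follow from Proposition \ref{key} and \eqref{deficit}. By Theorem \ref{stab}, there are $N\ge2d$ and $\delta_0>0$ such that $\delta_N\le\delta_0$ implies $\|m-m_D\|_{L^1}<\eps_0$. In that case Proposition \ref{key} applies again. If $\delta_N>\delta_0$, the estimate holds after increasing $C$.
\end{proof}

\section{Algorithm description and examples}

\subsection{Algorithm}
A smooth lemniscate of degree $d$ and its conductivity are recovered from the matrix $(A_{jl})_{j,l\le2d}$ in three steps.
\begin{enumerate}
\item Find the monic polynomial $Q_0$ of degree $d$ with $Q_0(0)=0$ and $A(Q_0,z^n)=0$ for $1\le n<d$.
\item Put $Q=Q_0-\dfrac{A(Q_0^2,Q_0)}{2A(Q_0,Q_0)}$ and $s=\dfrac{A(Q^2,Q^2)}{2A(Q,Q)}$.
\item Return $D=\{|Q|^2<s\}$ and $\mu=A(Q,Q)/(ds)$.
\end{enumerate}

To justify this, note that $G_p=\mu/p=O(z^{-d})$. So \eqref{laurent} gives $A(p,z^n)=0$ for $1\le n<d$. Since $A$ is definite modulo constants, $Q_0$ is a multiple of $p$ plus a constant. The relation $A(p^2,p)=0$ in \eqref{lemGPT} fixes this constant, so $Q=bp$ for some $b\neq0$. The other two relations for $A$ in \eqref{lemGPT} give $s=|b|^2$ and the value of $\mu$.

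Theorem \ref{lemn} also certifies the output. If the harmonic GPTs of the returned lemniscate match the measured ones up to order $N$, then no other conductivity in $\A$ fits the data.

\subsection{Examples}
\emph{The exponent cannot exceed $1/2$.}
Let $D=\D$, $R>1$, and $D_t=\D_{1-t}\cup\{1<|z|<1+t\}$. Then $\|\gamma_{D_t}-\gamma_D\|_{L^1}$ is comparable to $t$. Both conductivities are radial, so their only nonzero GPTs are the $A_{nn}$. For a potential $a(x)e^{in\theta}$ with $x=\log|z|$, put $b=\gamma a'/n$. Then $a'=nb/\gamma$ and $b'=n\gamma a$.

Across the layer $\big||z|-1\big|<t$, the integrals $\int\gamma^{\pm1}dx$ for the two conductivities differ by $O(t^2)$. So the transfer matrices differ by $O(n^2t^2e^{Cnt})$, and the $A_{nn}$ differ by $O(n^3t^2e^{Cnt})$. Hence $\delta_\infty=O(t^2)$. Already for the disk, no exponent larger than $1/2$ is possible in Theorems \ref{lemn} and \ref{stab}.

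\emph{Smoothness does not suffice.}
We adapt the counting argument of \cite{Man,DR}. Consider the Baire space of domains $\{|z|<f(\arg z)\}$ with $f\in C^\infty$ and $0<f<R$. Let $\mathcal X_j$ be the set of $D$ in this space such that
\[
\|\gamma_{D'}-\gamma_D\|_{L^1}\le j\,\delta_\infty(\gamma_{D'},\gamma_D)^{1/j}
\]
for every $D'$ in the space. By \eqref{cont}, $\mathcal X_j$ is closed.

Suppose that $\mathcal X_j$ has an interior point. Then it contains all smooth $f$ in some $C^l$-ball. Adding or omitting $n$ disjoint bumps of width $1/n$ and height $cn^{-l}$ produces $2^n$ elements of $\mathcal X_j$ at mutual $L^1$-distances at least $cn^{-l-1}$. Their data are therefore $n^{-C}$-separated for $\delta_\infty$. By \eqref{tail}, only $O(\log^2n)$ bounded entries matter at this precision. So a separated family has at most $\exp(C\log^3n)$ members, a contradiction for large $n$. Thus no H\"older estimate holds at a generic smooth star-shaped inclusion.

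\emph{Cases not covered.}
We have proved exact finite determination only for smooth lemniscates, and the global order $N$ in Theorem \ref{lemn} depends on more than the degree. For other smooth algebraic domains we obtain the exponential accuracy of Theorem \ref{stab}. Inclusions $D$ with holes or corners, and dimensions above two, are not treated. The competing conductivity $\gamma$ may have any geometry.

\end{document}
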